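\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\one}{\mathbf 1}

\title{A short proof that prime circles of every even order exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
She recently proved that, for all sufficiently large $n$, the numbers
$1,\dots,2n$ can be arranged in a circle so that every two neighbours have
a prime sum. We give a short proof that works for every $n\ge1$, and so
settles a conjecture of Filz from 1982. It uses an exchange of two edges,
the pigeonhole principle, a classical bound for Chebyshev's function, and
fourteen pairs of twin primes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{prime circle of order $2n$} is a circular ordering of $1,\dots,2n$
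in which the sum of every two adjacent terms is prime. Filz \cite{Filz}
conjectured that one exists for every $n\ge1$; see also \cite{Guy}.

\subsection*{Previous results}
Greenfield and Greenfield \cite{GG} deduced from Bertrand's postulate that
$1,\dots,2n$ can be split into pairs with prime sums. Chen, Fu and Guo
\cite{CFG} used bounded gaps between primes to obtain prime circles of
infinitely many orders, and checked the orders below $10^8$ by computer.

The best previous result is due to She \cite[Theorem~1.1]{She}: a prime
circle of order $2n$ exists for all sufficiently large $n$. That proof, the
only one we know of, applies the theorem of Lo and Patel \cite{LP} on
Hamilton cycles in sparse robust outexpanders. To verify the expansion it
uses the prime number theorem, an upper-bound sieve for prime pairs, a
singular-value computation, and the Gowers uniformity estimate of Tao and
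Ter\"av\"ainen \cite{TT}. It gives no explicit threshold, and the full
conjecture is recorded as open in \cite{AHY}. (The paper \cite{She} also
has separate results on finite fields, which we do not consider.)

\subsection*{What is new}
We give a much shorter proof of She's theorem, and it needs no restriction
on $n$.

\begin{theorem}
A prime circle of order $2n$ exists for every $n\ge1$.
\end{theorem}

The proof uses no Hamiltonicity criterion, sieve, exponential sum or
information on primes in progressions. The only result we quote is the
following bound for $\theta(x)=\sum_{p\le x}\log p$:
\begin{equation}\label{eq:theta}
  |\theta(x)-x|<\frac{x}{40}\qquad(x\ge7500).
\end{equation}
It is a weak form of Theorems~9 and~10 of Rosser and Schoenfeld \cite{RS},
which give $0.98x<\theta(x)<1.01624x$ for $x\ge7481$.

We cover $1,\dots,2n$ by disjoint paths, working from the top down. Each
step adds two matchings. This may create cycles, but they can all be
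spliced into the paths if we have two suitably placed pairs of primes with
the same gap $d$ (Lemma~\ref{lem:splice}). At large scales the value of $d$
does not matter, so the pigeonhole principle supplies the pairs
(Lemma~\ref{lem:descent}). In the last step we take $d=2$, which leaves a
single path.

The interval matchings below, and the induction in Lemma~\ref{lem:twins},
come from \cite{GG}. Unions of two matchings are used in \cite{CFG}.
Absorbing a cycle by exchanging two edges is a standard device, often
called patching; see, for example, \cite{Karp}.

\section{Splicing cycles into paths}

Fix $N=2n$. All graphs have vertex set $\{1,\dots,N\}$, and intervals of
vertices are intervals of integers. Parallel edges are allowed, and two
parallel edges count as a cycle. We write $G+H$ for the union of $G$ and
$H$ with multiplicities. The \emph{sum} of an edge $\{x,y\}$ is $x+y$. A
graph is \emph{prime} if all its sums are odd primes. Each edge of a prime
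graph has exactly one odd end.

\begin{definition}
Let $a,b\in[2,N]$ be even. An \emph{$(a,b)$-forest} is an acyclic prime
graph $F$ such that
\[
  \deg_F(v)=\one_{v>a}+\one_{v>b}\qquad(1\le v\le N).
\]
\end{definition}

The definition is symmetric in $a$ and $b$. For $a\le b$ it says that $F$
covers $(a,N]$ by disjoint paths whose ends are the elements of $(a,b]$,
and leaves $[1,a]$ untouched. The graph with no edges is an $(N,N)$-forest.

\begin{lemma}\label{lem:splice}
Let $F$ be an $(a,b)$-forest, let $m=\min(a,b)$, and let $d>0$ be even. Let
$A$ and $B$ be prime matchings whose edges lie in $[1,a]$ and $[1,b]$
respectively. Suppose that
\begin{enumerate}
\item[(i)] all sums of $A$ and $B$ are at most $2m$;
\item[(ii)] $s+d$ is prime for every sum $s$ of $A$, and $s-d$ is prime for
every sum $s$ of $B$;
\item[(iii)] if $B$ covers an odd vertex $u\le m$, then $A$ covers $u-d$.
\end{enumerate}
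Then some acyclic prime graph has the same degree as $F+A+B$ at every
vertex.
\end{lemma}

\begin{proof}
In $F+A+B$ the degree of $v$ is at most
$\one_{v>a}+\one_{v>b}+\one_{v\le a}+\one_{v\le b}=2$, so every component
is a path or a cycle.

Let $C$ be a cycle. Since $F$ is acyclic, $C$ has an edge of $A$ or $B$,
and so by (i) it meets $[1,m]$. The vertices of $[1,m]$ are isolated in
$F$. Hence at each vertex of $C$ in $[1,m]$, one edge of $C$ belongs to $A$
and the other to $B$. One of these two matchings lies entirely in $[1,m]$,
so $C$ has an edge inside $[1,m]$. Therefore the least odd vertex $u$ of
$C$ is at most $m$. It follows that $B$ covers $u$ and, by (iii), that $A$
covers $u-d$.

List the cycles as $C_1,\dots,C_k$, with least odd vertices
$u_1<\dots<u_k$. For $i=1,\dots,k$ in turn, replace the two edges
\[
  \{u_i,v_i\}\in B,\qquad \{u_i-d,w_i\}\in A
\]
by the two edges
\[
  \{u_i-d,v_i\},\qquad \{u_i,w_i\}.
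\]
No edge is to be deleted twice, because each edge has only one odd end. The
degrees do not change, and the new sums are odd primes by (ii).

Suppose that just before step $i$ the cycles are exactly $C_i,\dots,C_k$.
The vertex $u_i-d$ is odd and less than $u_i$, so it lies on none of them.
Its component is therefore a path. Step $i$ opens $C_i$ at $\{u_i,v_i\}$
and inserts it into that path in place of the edge $\{u_i-d,w_i\}$. The
cycles are now exactly $C_{i+1},\dots,C_k$. By induction, none remains
after step $k$.
\end{proof}

\section{The descent}

For even integers $0\le x<c\le N$, let $R(x,c)$ be the perfect matching of
$(x,c]$ that pairs $v$ with $c+x+1-v$. All its sums equal $c+x+1$.

\begin{lemma}\label{lem:descent}
Suppose that there is an $(a,b)$-forest $F$ with $m=\min(a,b)\ge5000$ and
$\max(a,b)\le4m/3$. Then there is an $(a',b')$-forest with
\[
  m/2\le a'<b'<2m/3.
\]
\end{lemma}

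\begin{proof}
For $c\in\{a,b\}$ put
\[
  X_c=\{p-c-1:\ p\text{ prime},\ c+m/2<p\le c+2m/3\}.
\]
The elements of $X_c$ are even and lie between $m/2$ and $2m/3-1$
inclusive. The range for $p$ has length $m/6$, and its endpoints lie
between $3m/2\ge7500$ and $2m$. So \eqref{eq:theta} gives
\[
  |X_c|\log(2m)\ge\theta(c+2m/3)-\theta(c+m/2)
  >\frac m6-2\cdot\frac{2m}{40}=\frac m{15}.
\]
The function $m/\log^2(2m)$ is increasing for $m\ge5000$, and exceeds $50$
at $m=5000$. Hence
\[
  |X_a|\,|X_b|>\frac{m^2}{225\log^2(2m)}>\frac{50m}{225}>\frac m6 .
\]
The sum of an element of $X_a$ and an element of $X_b$ is an even number
between $m$ and $4m/3-2$, and there are at most $m/6$ such numbers. So two
different pairs in $X_a\times X_b$ have the same sum. Writing them as
$(x,y+d)$ and $(x+d,y)$, we obtain an even $d>0$ with
\[
  x,\ x+d\in X_a,\qquad y,\ y+d\in X_b .
\]
Everything so far is symmetric in $a$ and $b$, so we may assume $x\le y$.
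Put
\[
  a'=x,\qquad b'=y+d,\qquad A=R(a',a),\qquad B=R(b',b).
\]
By the definition of $X_a$ and $X_b$, the matchings $A$ and $B$ are prime
and satisfy (i) and (ii) of Lemma~\ref{lem:splice}. If $B$ covers $u\le m$,
then $u-d>b'-d=y\ge a'$ and $u-d\le a$, so (iii) holds as well. The degree
of $v$ in $F+A+B$ is
\[
  \one_{v>a}+\one_{v>b}+\one_{a'<v\le a}+\one_{b'<v\le b}
  =\one_{v>a'}+\one_{v>b'}.
\]
Thus Lemma~\ref{lem:splice} yields an $(a',b')$-forest.
\end{proof}

\section{Closing the circle}

We use two sets of primes:
\begin{align*}
 T&=\{3,5,11,17,29,59,107,197,347,659,1319,2591,4967,7331\},\\
 T'&=\{3,5,7,13,19,31,61,109,199,349,661,1321,2593,4969,7333\}.
\end{align*}
Note that $T'=\{3\}\cup(T+2)$, and that in each set any two consecutive
elements $p<q$ satisfy $q\le2p+1$.

\begin{lemma}\label{lem:twins}
Let $S$ be $T$ or $T'$, let $c$ be even with $2\le c\le\min(N,7330)$, and
let $q$ be the least element of $S$ greater than $c$. Then $q<2c$, and
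$[1,c]$ has a perfect matching whose sums lie in $S$ and are at most $q$.
\end{lemma}

\begin{proof}
If $c=2$, then $q=3<2c$. Otherwise the element of $S$ preceding $q$ is at
most $c-1$, so $q\le2c-1$. Thus $x=q-c-1$ is even and $0\le x<c$. Match
$(x,c]$ by $R(x,c)$, whose sums equal $q$. If $x>0$, match $[1,x]$ by
induction on $c$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Start with the $(N,N)$-forest with no edges, and apply
Lemma~\ref{lem:descent} as long as the smaller parameter is at least
$5000$. Each application decreases that parameter, leaves it at least
$2500$, and keeps the ratio of the two parameters below $4/3$. We therefore
arrive at an $(a,b)$-forest $F$ such that either
\[
  a=b=N<5000,\qquad\text{or}\qquad 2500\le a<5000\ \text{ and }\ a<b<4a/3.
\]
In both cases $b<7330$. Use Lemma~\ref{lem:twins} to choose a perfect
matching $A$ of $[1,a]$ with sums in $T$, and a perfect matching $B_0$ of
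$[1,b]$ with sums in $T'$. Every vertex has degree $2$ in $F+A+B_0$. Let
$\{1,z\}$ be the edge of $B_0$ at $1$, and obtain $B$ from $B_0$ by
deleting this edge. We check the hypotheses of Lemma~\ref{lem:splice} with
$m=a$ and $d=2$.

\begin{enumerate}
\item[(i)] By Lemma~\ref{lem:twins} the sums of $A$ are less than $2a$, and
so are those of $B$ if $a=b$. Suppose that $a<b$. If $b<4969$, the sums of
$B$ are at most $4969<2a$. If $b>4969$, they are at most $7333<3b/2<2a$.
\item[(ii)] The sums of $A$ lie in $T$. Since $B$ does not cover $1$, it
has no edge of sum $3$, so its sums lie in $T+2$.
\item[(iii)] If $B$ covers an odd $u\le a$, then $u\ge3$, so $A$ covers
$u-2$.
\end{enumerate}

Lemma~\ref{lem:splice} now gives an acyclic prime graph on $\{1,\dots,N\}$
in which $1$ and $z$ have degree $1$ and every other vertex has degree $2$.
Such a graph is a single path from $1$ to $z$ through all the vertices.
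Since $z+1$ is prime, this path lists the terms of a prime circle.
\end{proof}

\begin{example}
For $N=12$ we have $A=R(4,12)+R(0,4)$ and $B_0=R(0,12)$. The graph $A+B$
consists of the path $1,4,9,8,5,12$ and the cycle $3,10,7,6,11,2$. The
least odd vertex of the cycle is $3$. Replacing $\{3,10\}$ and $\{1,4\}$ by
$\{1,10\}$ and $\{3,4\}$ gives the prime circle
\[
  1,\ 10,\ 7,\ 6,\ 11,\ 2,\ 3,\ 4,\ 9,\ 8,\ 5,\ 12.
\]
\end{example}

\end{document}
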